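\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\pt}{\mathfrak{pt}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\bwed}{\bigwedge\nolimits}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
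\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}

\begin{document}

\title{An elementary construction of a rank five hyperholomorphic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bottini proved that hyper-K\"ahler fourfolds of $\mathrm{K3}^{[2]}$-type carry stable vector bundles of rank five with a smooth ten-dimensional deformation space.
We give a short proof that uses no degeneration and no derived equivalence.
On the Hilbert square of a quartic surface, our bundle is a single extension built from the null correlation bundle.
The same construction identifies a component of the moduli space, birationally, with O'Grady's original tenfold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

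\subsection{Background and motivation}
By a theorem of Verbitsky \cite{Ver96a}, a stable vector bundle on a hyper-K\"ahler manifold deforms along a twistor line as soon as its first two Chern classes stay of Hodge type.
Such bundles are natural candidates for having hyper-K\"ahler moduli spaces, but in dimension greater than two they are hard to find.
O'Grady \cite{OG22,OG24} and Markman \cite{Mar21} obtained examples on Hilbert schemes from bundles on the underlying K3 surface.
Markman and Beckmann \cite{Bec25} developed the theory of atomic objects, which produces further examples through derived equivalences.
Recent surveys are \cite{BMS26,OG26}.

Bottini \cite{Bot24} found an example related to O'Grady's tenfold OG10: a stable bundle of rank five, with ten moduli, on fourfolds of $\mathrm{K3}^{[2]}$-type.
His proof degenerates the surface of lines on a cubic threefold to a reducible Lagrangian surface in a compactified Jacobian fibration.
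Arinkin's Fourier--Mukai transform turns a line bundle on this surface into an unstable vector bundle, which becomes stable after two inverse $\PP$-twists.
The Mukai vector is found through the extended Mukai lattice, and the Ext groups through spectral sequences for Lagrangian intersections.
The later constructions in \cite{Bot24b,GL24} also pass through Lagrangian subvarieties and derived equivalences, and we know of no other proof of the rank five theorem.

Here we show that a bundle with the same properties can be written down directly on a Hilbert square, where each property is checked with a few exact sequences.

\subsection{Main results}
Let $X$ be a hyper-K\"ahler manifold of $\mathrm{K3}^{[2]}$-type, with Beauville--Bogomolov--Fujiki form $q$.
Put $\sfq_2=c_2(X)/30$, let $\pt$ be the class of a point, and set
\[
\vv\coloneqq 5\left(1-\frac34\sfq_2+\frac{9}{32}\pt\right)\in H^*(X,\Q).
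\]
We consider K\"ahler classes $\omega$ such that
\begin{equation}\label{eq:generic}
q(\xi,\omega)\neq0\quad\text{for all }\xi\in\NS(X)\text{ with }-24\le q(\xi)<0.
\end{equation}

\begin{Thm}\label{thm:main}
Let $X$ be of $\mathrm{K3}^{[2]}$-type and let $\omega$ be a K\"ahler class satisfying \eqref{eq:generic}.
There is an $\omega$-stable vector bundle $F_0$ on $X$ with Mukai vector $\vv$ and the following properties.
The space $\Ext^1(F_0,F_0)$ has dimension ten, the Yoneda product on it is skew-symmetric, and the resulting map
\[
\bwed^2\Ext^1(F_0,F_0)\to\Ext^2(F_0,F_0)
\]
is an isomorphism. The deformation functor of $F_0$ is smooth.
\end{Thm}

This contains \cite[Theorem 1.1]{Bot24}, where $X$ is projective and $\omega$ is an $a(\vv)$-generic polarization.
Indeed, that hypothesis is \eqref{eq:generic} with $24$ replaced by the larger number $a(\vv)=625$.
The proof has three steps.

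\begin{enumerate}
\item Let $S$ be a very general quartic surface, and let $E$ be the restriction to $S$ of a null correlation bundle on $\PP^3$.
The symmetric sections of $E\boxtimes E$ form a rank four bundle $G$ on $S^{[2]}$.
If $2\delta$ is the class of the divisor of non-reduced subschemes, there is a unique non-split extension
\[
0\to G\to F\to\cO(\delta)\to0,
\]
and its Mukai vector is $\vv$.
\item The K\"unneth formula on $S\times S$ gives the Ext algebra of $G$. Passing from $G$ to $F$ preserves $\Ext^1$ and removes one dimension from $\Ext^2$.
Stability of $F$ follows from stability of $E\boxtimes E$, because the extension does not split.
\item Twistor lines carry $F$ to $X$.
\end{enumerate}

The simplification lies in the first two steps.
The third rests on the same general theorems about hyperholomorphic bundles as \cite{Bot24}. They are stated in Section \ref{sec:twistor}.

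The bundle $E$ can be replaced by any stable bundle on $S$ with rank two, $c_1=0$ and $c_2=4$.
These bundles form a dense open subset $U$ of the moduli space $M_S(2,0,-2)$, whose symplectic resolution is O'Grady's original tenfold \cite{OG99}.
So we also get the following counterpart, on $S^{[2]}$, of \cite[Theorem 1.3]{Bot24}.
Here $H$ is the class on $S^{[2]}$ induced by a plane section of $S$.

\begin{Thm}\label{thm:moduli}
Let $\fM$ be the moduli space of $(2H-\delta)$-stable vector bundles on $S^{[2]}$ with Mukai vector $\vv$.
The assignment $E\mapsto F$ is an open embedding $U\to\fM$, and it pulls back the $2$-form $(a,b)\mapsto\Tr(a\circ b)$ to a non-zero multiple of Mukai's symplectic form.
In particular, a component of $\fM$ is birational to a manifold of type OG10.
\end{Thm}

Several ingredients come from earlier work.
The bundle $G$ is O'Grady's $E[2]^+$, which he studied for spherical $E$ in \cite[Section 5]{OG22}, and Lemma \ref{lem:walls} is his wall-and-chamber argument with the constant worked out for $\vv$.
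Testing stability on $S\times S$ and then perturbing the nef class is a method used in \cite{Sta16,RZ21}.
Bottini's bundles also have a rank one and a rank four piece, and our use of long exact sequences in Proposition \ref{prop:ext} is modelled on \cite[Sections 4.1 and 5.3]{Bot24}.
The last step follows \cite[Theorem 3.4]{Mar21} and \cite[Section 6.1]{Bot24}.
No result of \cite{Bot24} is used in the proofs.
We do not claim that our bundle is a deformation of the one constructed there.

\subsection{Structure of the paper}
Section \ref{sec:construction} defines $F$ and computes its Mukai vector.
Section \ref{sec:ext} determines the Yoneda product.
In Section \ref{sec:stability} we show that $F$ is stable and deduce Theorem \ref{thm:main}.
Theorem \ref{thm:moduli} is proved in Section \ref{sec:moduli}.

\medskip
\noindent\textbf{Notation and conventions.}
We work over $\C$, and stability always means slope stability.
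The Mukai vector is $v(F)=\ch(F)\sqrt{\td_X}$.
On a manifold $X$ of $\mathrm{K3}^{[2]}$-type we use the standard identities
\begin{equation}\label{eq:standard}
\begin{gathered}
\int_X\alpha^4=3q(\alpha)^2,\qquad \int_Xc_2(X)\alpha^2=30q(\alpha),\qquad \int_Xc_2(X)^2=828,\\
\sqrt{\td_X}=1+\frac{1}{24}c_2(X)+\frac{25}{32}\pt,
\end{gathered}
\end{equation}
where $\alpha\in H^2(X,\R)$.
By the first of these, the $\omega$-degree of a sheaf $A$ is a positive multiple of $q(c_1(A),\omega)$.
We call a subsheaf $A\subset F$ \emph{proper} if $0<\rk A<\rk F$.
Thus a bundle $F$ with $c_1(F)=0$ is $\omega$-stable if and only if $q(c_1(A),\omega)<0$ for all proper $A\subset F$.
Recall that, for a fixed K\"ahler class, the degrees of the subsheaves of a given bundle are bounded above \cite[Section V.7]{Kob87}.

\section{Construction of the bundle}\label{sec:construction}

\subsection{A bundle on the quartic}
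Fix a smooth quartic $S\subset\PP^3$ whose Picard group is generated by the plane section $H$.
Let $\eta\in H^4(S,\Z)$ be the class of a point, and let $\bar\sigma$ generate $H^2(S,\cO_S)$.

\begin{Lem}\label{lem:E}
There is a stable vector bundle $E$ on $S$ with $\ch(E)=2-4\eta$.
Every such bundle satisfies $\bwed^2E\cong\cO_S$, $H^*(S,E)=0$ and
\[
\Ext^*(E,E)=\C\oplus V\oplus\C t,
\]
where $V=\Ext^1(E,E)$ has dimension ten, $t=\bar\sigma\cdot\id_E$, and $a\circ b=\langle a,b\rangle t$ for a symplectic form $\langle-,-\rangle$ on $V$.
\end{Lem}

\begin{proof}
The tautological inclusion and a symplectic form on $\C^4$ give a complex
\[
\cO_S(-H)\hookrightarrow\cO_S^{\oplus4}\twoheadrightarrow\cO_S(H).
\]
Its middle cohomology $E$ is the restriction of a null correlation bundle, and $\ch(E)=2-H^2=2-4\eta$.
The second map is injective on global sections and $H^1(S,\cO_S(-H))=0$, so $H^0(S,E)=0$.
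Hence $E$ contains no $\cO_S(kH)$ with $k\ge0$, and it is stable.

Any stable bundle $E$ with this Chern character has trivial determinant, so it is self-dual.
Stability and Serre duality give $H^0(S,E)=H^2(S,E)=0$, and show that $\Hom(E,E)$ and $\Ext^2(E,E)$ are one-dimensional.
Riemann--Roch gives $\chi(E)=0$ and $\chi(E,E)=-8$, so $H^1(S,E)=0$ and $\dim V=10$.
The form on $V$ is Mukai's symplectic form \cite{Muk84}.
\end{proof}

From now on $E$ is any bundle as in the lemma.

\subsection{The extension}
Let $M=S^{[2]}$ and consider the maps
\[
S\times S\xleftarrow{\ \tau\ }Y\xrightarrow{\ \rho\ }M,
\]
where $\tau$ is the blow-up of the diagonal and $\rho$ is the quotient by the involution exchanging the factors.
The exceptional divisor $D\subset Y$ is a $\PP^1$-bundle over $S$.
It is the ramification divisor of $\rho$, and it maps isomorphically onto the branch divisor $\bar D\subset M$.
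We have
\[
\rho_*\cO_Y=\cO_M\oplus L^{-1},\qquad\rho^*L\cong\cO_Y(D),\qquad L^{2}\cong\cO_M(\bar D)
\]
for a line bundle $L$, and we put $\delta=c_1(L)$.

For a cohomology class $x$ on $S$, we write $x_1,x_2$ for its two pull-backs to $S\times S$ or to $Y$.
Then $H^*(M,\cO_M)=\C[u]/(u^3)$, where $\rho^*u=\bar\sigma_1+\bar\sigma_2$.
The class on $M$ that pulls back to $H_1+H_2$ is again denoted by $H$.
The lattice $\NS(M)$ has orthogonal basis $H,\delta$, with $q(H)=4$ and $q(\delta)=-2$.

The involution of $Y$ lifts to $W\coloneqq\tau^*(E\boxtimes E)$ by exchanging the tensor factors.
Write
\[
\rho_*W=G\oplus G^-
\]
for the decomposition into invariant and anti-invariant parts.
Both are vector bundles of rank four.
The restriction $W|_D$ is the pull-back of $E\otimes E$. Its invariant part is the pull-back of $\Sym^2E$, and its anti-invariant part is the pull-back of $\bwed^2E$, that is, $\cO_D$.

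\begin{Lem}[{cf.\ \cite[Proposition 5.6]{OG22}}]
There are exact sequences
\begin{gather}
0\to\rho^*G\to W\to\cO_D\to0,\label{eq:onY}\\
0\to G\otimes L^{-1}\to G^-\to\cO_{\bar D}\to0.\label{eq:onM}
\end{gather}
\end{Lem}

\begin{proof}
The maps on the left are evaluation and multiplication. They are isomorphisms where $\rho$ is \'etale.
The maps on the right restrict a section to $D$ and take its anti-invariant part.
Near a point of $D$, choose an anti-invariant equation $z$ of $D$ and a frame of $W$ with $w_1,w_2,w_3$ invariant and $w_4$ anti-invariant.
Then $z$ generates $L^{-1}$, the divisor $\bar D$ has equation $z^2$, and $G$ and $G^-$ have frames
\[
(w_1,w_2,w_3,zw_4)\qquad\text{and}\qquad(zw_1,zw_2,zw_3,w_4).
\]
Both sequences are exact in these frames.
\end{proof}

\begin{Lem}\label{lem:LG}
The graded vector space $\Ext^*(L,G)$ has a basis $e,ue$, with $e$ of degree one and $ue$ of degree three.
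\end{Lem}

\begin{proof}
The cohomology of $G^-$ is a summand of $H^*(Y,W)=H^*(S,E)^{\otimes2}=0$.
So the connecting map of \eqref{eq:onM} is an isomorphism
\[
H^{*-1}(\bar D,\cO_{\bar D})\cong H^*(M,G\otimes L^{-1})=\Ext^*(L,G),
\]
and it commutes with multiplication by $u$.
The space $H^*(\bar D,\cO_{\bar D})=H^*(S,\cO_S)$ has basis $1,\bar\sigma$, and $u$ restricts to $2\bar\sigma$.
\end{proof}

\begin{Defi}
Let $F$ be the rank five vector bundle on $M$ given by the extension with class $e$:
\begin{equation}\label{eq:F}
0\to G\xrightarrow{\ \iota\ }F\to L\to0.
\end{equation}
\end{Defi}

\subsection{Computation of the class}

\begin{Prop}\label{prop:class}
We have $c_1(G)=-\delta$, $\ch(F)=5-\frac13c_2(M)+9\,\pt$ and $v(F)=\vv$.
\end{Prop}

\begin{proof}
We compute on $Y$, as $\rho^*$ is injective on rational cohomology. Put $d=[D]=\rho^*\delta$.
The inclusions of $\rho^*\Omega_M$ and $\tau^*\Omega_{S\times S}$ in $\Omega_Y$ have cokernels $\cO_D(-D)$ and $\Omega_{D/S}$, and $\Omega_{D/S}\cong\cO_D(2D)$ by adjunction.
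Therefore
\[
\rho^*\ch(\Omega_M)=\tau^*\ch(\Omega_{S\times S})+\big(\exp(2d)-\exp(-d)\big)\big(1-\exp(-d)\big).
\]
In $H^4(Y,\Q)$ this reads
\[
\rho^*c_2(M)=24(\eta_1+\eta_2)-3d^2.
\]
By \eqref{eq:onY} we have $c_1(G)=-\delta$, and adding \eqref{eq:F} gives
\begin{align*}
\rho^*\ch(F)&=(2-4\eta_1)(2-4\eta_2)-1+\exp(-d)+\exp(d)\\
&=5-\big(8(\eta_1+\eta_2)-d^2\big)+\big(16\eta_1\eta_2+\tfrac1{12}d^4\big).
\end{align*}
The first bracket is $\frac13\rho^*c_2(M)$.
Since $\int_Yd^4=2\cdot3q(\delta)^2=24$, the second has integral $18$, so it equals $\rho^*(9\,\pt)$.
Finally, by \eqref{eq:standard},
\begin{align*}
v(F)&=5+\left(\frac5{24}-\frac13\right)c_2(M)+\left(9-\frac{828}{72}+\frac{125}{32}\right)\pt\\
&=5-\frac18c_2(M)+\frac{45}{32}\pt=\vv.\qedhere
\end{align*}
\end{proof}

\section{Ext groups}\label{sec:ext}

\subsection{The rank four bundle}
By the K\"unneth formula, $\Ext^*(W,W)$ is the graded tensor square of the algebra $\Ext^*(E,E)$.
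It is graded commutative by Lemma \ref{lem:E}, and the involution acts on it by exchanging $x_1$ and $x_2$ for $x\in\Ext^*(E,E)$.
We denote invariants by a superscript $+$.
The next lemma is a special case of the McKay correspondence \cite{BKR01}, but it has a direct proof.

\begin{Lem}\label{lem:GG}
There is an isomorphism of graded algebras $\Ext^*(W,W)^+\cong\Ext^*(G,G)$.
\end{Lem}

\begin{proof}
Applying $\cHom(-,W)$ to \eqref{eq:onY} gives
\[
0\to\cEnd(W)\to\cHom(\rho^*G,W)\to W(D)|_D\to0.
\]
The last term restricts to $\cO(-1)^{\oplus4}$ on the fibers of $D\to S$, so it has no cohomology.
Hence the first map, which is equivariant, is an isomorphism on cohomology.
After pushing forward to $M$ and taking invariants, it becomes the map
\[
(\rho_*\cEnd(W))^+\to\cEnd(G)
\]
that lets an invariant endomorphism act on invariant sections.
This is a homomorphism of sheaves of algebras, so the isomorphism on cohomology respects products.
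\end{proof}

In particular, $\Ext^1(G,G)$ consists of the elements $\hat a\coloneqq a_1+a_2$ with $a\in V$.
The space $\Ext^2(G,G)$ is the direct sum of $\C(t_1+t_2)$ and the copy of $\bwed^2V$ spanned by the elements $a_1b_2-b_1a_2$.
These two Ext groups thus have dimensions $10$ and $46$.
By graded commutativity, the product defines a linear map
\[
m\colon\bwed^2V\to\Ext^2(G,G),\qquad a\wedge b\mapsto\hat a\hat b.
\]

\begin{Lem}\label{lem:annihilator}
If $x\in\bwed^2V$ satisfies $\hat c\,m(x)=0$ for all $c\in V$, then $x=0$.
\end{Lem}

\begin{proof}
For $a\in V$ put $a'=t_1a_2+t_2a_1$. The map $a\mapsto a'$ is injective.
Expanding the product, we find
\[
\hat c\hat a\hat b=\langle c,a\rangle b'-\langle c,b\rangle a'+\langle a,b\rangle c'.
\]
Define an endomorphism $T_x$ of $V$ and a scalar $\lambda(x)$, both linear in $x$, by
\[
T_{a\wedge b}(c)=\langle c,a\rangle b-\langle c,b\rangle a,\qquad\lambda(a\wedge b)=\langle a,b\rangle.
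\]
The hypothesis says that $T_x+\lambda(x)\id_V=0$.
The trace of $T_x$ is $-2\lambda(x)$ and $\dim V=10$, so $8\lambda(x)=0$, and therefore $T_x=0$.
But $T_x(c)$ is the contraction of $x$ with $\langle c,-\rangle$, and the form is non-degenerate. Hence $x=0$.
\end{proof}

\subsection{The rank five bundle}

\begin{Prop}\label{prop:ext}
The space $\Ext^1(F,F)$ is isomorphic to $V$.
The Yoneda product on it is skew-symmetric, and gives an isomorphism $\bwed^2\Ext^1(F,F)\cong\Ext^2(F,F)$.
\end{Prop}

\begin{proof}
We use three long exact sequences attached to \eqref{eq:F}.

First apply $\Hom(L,-)$.
By Lemma \ref{lem:LG}, we have $\Hom(L,G)=0$, and composition with $e$ is an isomorphism $\Ext^k(L,L)\to\Ext^{k+1}(L,G)$ for $0\le k\le3$.
So $\Ext^k(L,F)=0$ for $k\le3$.

Next apply $\Hom(-,F)$.
By this vanishing, composition with $\iota$ is an isomorphism $\Ext^k(F,F)\to\Ext^k(G,F)$ for $k\le2$.
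In these degrees we can therefore define
\[
\varphi\colon\Ext^k(G,G)\to\Ext^k(F,F)\qquad\text{by}\qquad\varphi(y)\circ\iota=\iota\circ y.
\]
For $a,b\in V$ we have $\varphi(\hat a)\circ\varphi(\hat b)\circ\iota=\iota\circ\hat a\circ\hat b$, which means that
\begin{equation}\label{eq:multiplicative}
\varphi(\hat a)\circ\varphi(\hat b)=\varphi(m(a\wedge b)).
\end{equation}

Finally apply $\Hom(G,-)$.
By Lemma \ref{lem:LG} and Serre duality, $\Hom(G,L)$ and $\Ext^2(G,L)$ vanish, while $\Ext^1(G,L)$ is spanned by a class $f$ with $(ue)\circ f\ne0$.
In particular $e\circ f\neq0$.
We obtain an exact sequence
\begin{multline*}
0\to\Ext^1(G,G)\xrightarrow{\ \varphi\ }\Ext^1(F,F)\to\C f\\
\xrightarrow{\ e\circ-\ }\Ext^2(G,G)\xrightarrow{\ \varphi\ }\Ext^2(F,F)\to0.
\end{multline*}
So $\varphi$ is bijective in degree one. In degree two it is surjective with kernel the line spanned by $e\circ f$, and $\dim\Ext^2(F,F)=45$.

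By \eqref{eq:multiplicative}, the Yoneda product on $\Ext^1(F,F)\cong V$ is skew-symmetric and is given by $\varphi\circ m$.
Suppose that $\varphi(m(x))=0$, so that $m(x)$ is a multiple of $e\circ f$.
For every $c\in V$ we have $\hat c\circ e\in\Ext^2(L,G)=0$, and hence $\hat c\,m(x)=0$.
Lemma \ref{lem:annihilator} gives $x=0$.
Thus $\varphi\circ m$ is an injection between spaces of dimension $45$.
\end{proof}

\section{Stability and deformation}\label{sec:stability}

\subsection{Proof of stability}
The class $H$ is the pull-back of an ample class under the Hilbert--Chow morphism, which contracts only the divisor $\bar D$.
The class $\omega_s\coloneqq H-s\delta$ is K\"ahler for small real $s>0$.

\begin{Prop}\label{prop:stable}
The bundle $F$ is $\omega_s$-stable for all sufficiently small $s>0$.
\end{Prop}

\begin{proof}
For a sheaf $A$ on $M$, let $n(A)\in\Z$ be the coefficient of $H$ in $c_1(A)$.
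We start with two observations.

(a) \emph{If $A\subset G$ is proper, then $n(A)<0$.}
The stable bundle $E$ has a Hermite--Einstein metric, and so does $E\boxtimes E$ for the product metric on $S\times S$.
Hence $E\boxtimes E$ is polystable with respect to $H_1+H_2$. It is simple by the K\"unneth formula, so it is stable.
Its proper subsheaf $\tau_*\rho^*A$ has first Chern class $n(A)(H_1+H_2)$, as one sees away from the diagonal. So $n(A)<0$.

(b) \emph{If $0\ne A\subset L$, then $A^{\vee\vee}=L(-Z)$ for a divisor $Z\ge0$. We have $n(A)\le0$, with equality only if $Z$ is a multiple of $\bar D$.}
Indeed, every prime divisor other than $\bar D$ has positive intersection with $H^3$, and so it has positive coefficient of $H$.

Now let $A\subset F$ be proper. Put $A'=A\cap G$, and let $A''$ be the image of $A$ in $L$.

\smallskip
\noindent\textbf{Case 1: $0<\rk A'<4$.}
By (a) and (b), $n(A)=n(A')+n(A'')<0$.

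\smallskip
\noindent\textbf{Case 2: $\rk A'=4$.}
Then $A''=0$ and $A$ is a subsheaf of full rank in $G$.
For every K\"ahler class, its degree is at most that of $G$. The latter is negative, because $c_1(G)=-\frac12[\bar D]$.

\smallskip
\noindent\textbf{Case 3: $A'=0$.}
Then $A\cong A''$, and the inclusion of $A$ in the vector bundle $F$ extends to $A^{\vee\vee}=L(-Z)$.
Since \eqref{eq:F} does not split, $Z\neq0$.
By (b), either $n(A)<0$, or $c_1(A)=(1-2k)\delta$ with $k\ge1$.
In the second case $A$ has negative degree for every K\"ahler class.

\smallskip
It remains to deal with the subsheaves having $n(A)\le-1$.
Fix $s_0>0$ with $\omega_{s_0}$ K\"ahler, and let $C$ be an upper bound for $q(c_1(A),\omega_{s_0})$ over all $A\subset F$.
For $0<\varepsilon<1$ we have $\omega_{\varepsilon s_0}=(1-\varepsilon)H+\varepsilon\omega_{s_0}$, so
\[
q(c_1(A),\omega_{\varepsilon s_0})\le-4(1-\varepsilon)+\varepsilon C.
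\]
The right-hand side does not depend on $A$, and it is negative for small $\varepsilon$.
\end{proof}

\subsection{Changing the K\"ahler class}
We need Bogomolov's inequality: an $\omega$-semistable torsion-free sheaf $A$ on a compact K\"ahler fourfold satisfies
\[
\int\ch_2(A)\,\omega^2\le\frac1{2\rk A}\int c_1(A)^2\omega^2.
\]
This is \cite[Corollary 3]{BS94} for stable reflexive sheaves.
The general case follows in the usual way, by taking double duals of the Jordan--H\"older factors and using the Hodge index theorem.

\begin{Lem}[{cf.\ \cite[Section 3]{OG22}, \cite[Section 5]{OG24}}]\label{lem:walls}
Let $X$ be of $\mathrm{K3}^{[2]}$-type, and let $\kappa_0,\kappa_1$ be K\"ahler classes such that \eqref{eq:generic} holds at every point of the segment joining them.
A $\kappa_0$-stable vector bundle $B$ with $v(B)=\vv$ is also $\kappa_1$-stable.
\end{Lem}

\begin{proof}
Let $\Sigma\subset\NS(X)$ be the set of first Chern classes of proper subsheaves of $B$ of non-negative $\kappa_1$-degree.
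As the K\"ahler cone is open, $\kappa_1$ is the sum of a basis $(\beta_i)$ of $H^{1,1}(X,\R)$ made of K\"ahler classes.
On $\Sigma$ the functions $q(-,\beta_i)$ are bounded above and have non-negative sum, so they are bounded.
Hence $\Sigma$ is finite.

Suppose that $\Sigma\ne\emptyset$.
The function $\max_{\xi\in\Sigma}q(\xi,-)$ is negative at $\kappa_0$ and non-negative at $\kappa_1$, so it vanishes at some point $\kappa$ of the segment.
Proper subsheaves with first Chern class outside $\Sigma$ have negative degree on the whole segment.
Thus $B$ is $\kappa$-semistable and has a proper subsheaf $A$ of $\kappa$-degree zero, which we may take saturated.

Put $r=\rk A$ and $\xi=c_1(A)$.
Then $q(\xi,\kappa)=0$, and $\xi\ne0$ because $B$ is $\kappa_0$-stable.
As $q$ has signature $(1,20)$ on $H^{1,1}(X,\R)$, we get $q(\xi)<0$.
We have $\ch_2(B)=-\frac13c_2(X)$ as in Proposition \ref{prop:class}, and $\int_X\xi^2\kappa^2=q(\xi)q(\kappa)$ by \eqref{eq:standard}.
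Adding Bogomolov's inequalities for the $\kappa$-semistable sheaves $A$ and $B/A$ gives
\[
-10\,q(\kappa)=\int_X\ch_2(B)\,\kappa^2\le\left(\frac1{2r}+\frac1{2(5-r)}\right)q(\xi)q(\kappa).
\]
So $q(\xi)\ge-4r(5-r)\ge-24$, which contradicts \eqref{eq:generic} for $\kappa$.
\end{proof}

Condition \eqref{eq:generic} is open in the K\"ahler cone.
Indeed, by the signature of $q$, the classes $\xi\in\NS(X)$ with $q(\xi)\ge-24$ that are orthogonal to some point of a given compact subset of the cone form a bounded, hence finite, set.

\subsection{Twistor lines}\label{sec:twistor}
A K\"ahler class $\kappa$ on a hyper-K\"ahler manifold $X$ determines a hyper-K\"ahler metric and its twistor family $\pi\colon\cX\to\PP^1$.
The metric gives a K\"ahler class $\kappa_p$ on each fiber $X_p$, and $(X_p,\kappa_p)$ determines the same family.
We use the following two general theorems.

\begin{Thm}\label{thm:hyperholomorphic}
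Let $B$ be a $\kappa$-stable vector bundle on $X$ such that $c_1(B)$ and $c_2(B)$ are Hodge classes on every $X_p$.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.5]{Ver96a}, \cite[Section 5]{KV98})} The bundle $B$ is hyperholomorphic. It extends to a holomorphic vector bundle $\cF$ on $\cX$ whose restriction to each $X_p$ is $\kappa_p$-stable.
\item \textup{(\cite[Proposition 6.3]{Ver08})} For this extension and all $i$,
\[
R^i\pi_*\cEnd(\cF)\cong\cO_{\PP^1}(i)\otimes\Ext^i(B,B).
\]
\item \textup{(\cite{MO23}, \cite[Theorem 6.1]{Bec25})} The Dolbeault dg algebra of $\cEnd(B)$ is formal.
\end{enumerate}
\end{Thm}

\begin{Thm}[{\cite{Ver96b}, see \cite[Theorem 6.14]{Mar20}}]\label{thm:paths}
Let $X'$ and $X''$ be deformation equivalent hyper-K\"ahler manifolds with trivial Picard group.
There are hyper-K\"ahler manifolds $X'=X^0,X^1,\dots,X^k=X''$, all with trivial Picard group, such that each $X^{j+1}$ is a fiber of the twistor family of a K\"ahler class on $X^j$.
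\end{Thm}

Call $\kappa$ \emph{irrational} if no non-zero element of $\NS(X)$ is orthogonal to it.
Such classes are dense in the K\"ahler cone, and their twistor families have fibers with trivial Picard group.
To see the latter, let $\sigma$ be the symplectic form of $X$.
A non-zero integral class has non-zero orthogonal projection to $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma,\kappa\rangle$, so it is of type $(1,1)$ on only two fibers. There are countably many such classes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a vector bundle $B$ on a manifold of $\mathrm{K3}^{[2]}$-type \emph{good} if $v(B)=\vv$, $\dim\Ext^1(B,B)=10$, and the Yoneda product is skew-symmetric and identifies $\bwed^2\Ext^1(B,B)$ with $\Ext^2(B,B)$.

Suppose that $B$ is good and $\kappa$-stable.
Then $c_1(B)=0$ and $c_2(B)$ is a multiple of the second Chern class of the manifold, so Theorem \ref{thm:hyperholomorphic} applies.
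We claim that every $\cF|_{X_p}$ is good.
Its Mukai vector is still $\vv$.
The sheaves $R^i\coloneqq R^i\pi_*\cEnd(\cF)$ are all locally free, so they commute with base change.
The Yoneda products on the fibers are therefore the values of a single morphism $R^1\otimes R^1\to R^2$.
Its source and target are direct sums of copies of $\cO_{\PP^1}(2)$, so it is given by a constant matrix. This proves the claim.

By Propositions \ref{prop:class}, \ref{prop:ext} and \ref{prop:stable}, the bundle $F$ on $M$ is good and $\omega_s$-stable for small $s>0$.
Take $s\notin\Q$. Then $\omega_s$ is irrational, and we obtain a good stable bundle on a twistor fiber $X'$ with trivial Picard group.

On the given manifold $X$, choose an irrational K\"ahler class $\kappa$ so close to $\omega$ that \eqref{eq:generic} holds on the segment between them.
Let $X''$ be a fiber of its twistor family with trivial Picard group.
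When the Picard group is trivial, every sheaf has $c_1=0$, so stability does not depend on the K\"ahler class.
Hence we can move our good stable bundle along a chain as in Theorem \ref{thm:paths} from $X'$ to $X''$, and then along the twistor family of $\kappa$ to $X$.
The result is a good $\kappa$-stable bundle $F_0$ on $X$. It is $\omega$-stable by Lemma \ref{lem:walls}.

By Theorem \ref{thm:hyperholomorphic}(3), the deformation functor of $F_0$ is that of the graded Lie algebra $\Ext^*(F_0,F_0)$ with zero differential.
The bracket $a\circ b+b\circ a$ vanishes on $\Ext^1(F_0,F_0)$.
So the Maurer--Cartan equation is trivial, and the functor is smooth.
\end{proof}

\section{The moduli space}\label{sec:moduli}
We now let $E$ vary in the moduli space $U$ of bundles as in Lemma \ref{lem:E}, and write $G_E$ and $F_E$ for the resulting bundles on $M$.
The space $U$ is smooth of dimension ten \cite{Muk84}.
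It is a non-empty open subset of $M_S(2,0,-2)$, which is irreducible and has a symplectic resolution of type OG10 \cite{OG99,KLS06}.

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
The class $H-\delta$ is nef, being the pull-back of the Pl\"ucker class under the map from $M$ to the Grassmannian of lines in $\PP^3$.
So $\omega_s$ is K\"ahler for $0<s<1$.
If a non-zero class $\xi=nH+k\delta$ in $\NS(M)$ is orthogonal to $\omega_s$ with $0<s\le\frac12$, then $k=-2n/s$ and
\[
q(\xi)=4n^2(1-2/s^2)\le-28.
\]
By Proposition \ref{prop:stable} and Lemma \ref{lem:walls}, every $F_E$ is thus stable for $2\omega_{1/2}=2H-\delta$.

\'Etale locally on $U$ there is a universal bundle, and the $G_E$ form a family.
By Lemma \ref{lem:LG} and base change, the lines $\Ext^1(L,G_E)$ form a line bundle, and a local generator defines a family of the $F_E$.
We obtain a morphism $\theta\colon U\to\fM$.

Since $\Hom(G_E,L)=0$, there is only one non-zero map $F_E\to L$ up to scalars. So $F_E$ determines $G_E$.
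For $y\in S$, the restriction of $\rho^*G_E$ to $(S\setminus\{y\})\times\{y\}$ is the restriction of $E^{\oplus2}$.
This determines $E^{\oplus2}$ by Hartogs' theorem, and hence it determines $E$.
Thus $\theta$ is injective.
Along its image, $\fM$ is smooth of dimension ten by Proposition \ref{prop:ext} and Theorem \ref{thm:hyperholomorphic}(3).
An injective morphism between smooth complex varieties of the same dimension is an open embedding.

For $a\in V$, the first order deformation $d\theta(a)$ of $F_E$ comes from a deformation of the whole sequence \eqref{eq:F}, which has class $\hat a$ on $G_E$ and is trivial on $L$.
Representing such deformations by block triangular Dolbeault forms, we get
\[
\Tr\big(d\theta(a)\circ d\theta(b)\big)=\Tr(\hat a\hat b)=\Tr\big(\langle a,b\rangle(t_1+t_2)+a_1b_2-b_1a_2\big).
\]
The last trace can be computed on $W$, because the map of sheaves of algebras in Lemma \ref{lem:GG} preserves traces away from $\bar D$, and hence everywhere.
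The terms $a_1b_2$ and $b_1a_2$ contribute nothing, since $\Tr(a)$ and $\Tr(b)$ lie in $H^1(S,\cO_S)=0$.
As $t_1+t_2=u\cdot\id_{G_E}$, the result is $4\langle a,b\rangle u$.
\end{proof}

\begin{thebibliography}{BMS26}

\bibitem[BS94]{BS94} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem[Bec25]{Bec25} T. Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, J. Algebraic Geom. \textbf{34} (2025); arXiv:2202.01184.

\bibitem[Bot24a]{Bot24} A. Bottini, \emph{Towards a modular construction of OG10}, Compos. Math. \textbf{160} (2024); arXiv:2211.09033.

\bibitem[Bot24b]{Bot24b} A. Bottini, \emph{O'Grady's tenfolds from stable bundles on hyper-K\"ahler fourfolds}, arXiv:2411.18528.

\bibitem[BMS26]{BMS26} A. Bottini, E. Macr\`i and P. Stellari, \emph{Hyper-K\"ahler varieties: Lagrangian fibrations, atomic sheaves, and categories}, arXiv:2603.23033.

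\bibitem[BKR01]{BKR01} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[GL24]{GL24} H. Guo and Z. Liu, \emph{Atomic sheaves on hyper-K\"ahler manifolds via Bridgeland moduli spaces}, arXiv:2406.19361.

\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[KV98]{KV98} D. Kaledin and M. Verbitsky, \emph{Non-Hermitian Yang--Mills connections}, Selecta Math. (N.S.) \textbf{4} (1998), 279--320.

\bibitem[Kob87]{Kob87} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Mar20]{Mar20} E. Markman, \emph{The Beauville--Bogomolov class as a characteristic class}, J. Algebraic Geom. \textbf{29} (2020), 199--245.

\bibitem[Mar21]{Mar21} E. Markman, \emph{Stable vector bundles on a hyper-K\"ahler manifold with a rank 1 obstruction map are modular}, arXiv:2107.13991.

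\bibitem[MO23]{MO23} F. Meazzini and C. Onorati, \emph{Hyper-holomorphic connections on vector bundles on hyper-K\"ahler manifolds}, Math. Z. \textbf{303} (2023); arXiv:2204.04075.

\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[OG99]{OG99} K. G. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. \textbf{512} (1999), 49--117.

\bibitem[OG22]{OG22} K. G. O'Grady, \emph{Modular sheaves on hyperk\"ahler varieties}, Algebr. Geom. \textbf{9} (2022), 1--38.

\bibitem[OG24]{OG24} K. G. O'Grady, \emph{Modular sheaves with many moduli}, arXiv:2407.18101.

\bibitem[OG26]{OG26} K. G. O'Grady, \emph{Moduli of sheaves on hyperk\"ahler manifolds}, arXiv:2602.23194.

\bibitem[RZ21]{RZ21} F. Reede and Z. Zhang, \emph{Stability of some vector bundles on Hilbert schemes of points on K3 surfaces}, arXiv:2103.10328.

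\bibitem[Sta16]{Sta16} D. Stapleton, \emph{Geometry and stability of tautological bundles on Hilbert schemes of points}, Algebra Number Theory \textbf{10} (2016), 1173--1190.

\bibitem[Ver96a]{Ver96a} M. Verbitsky, \emph{Hyperholomorphic bundles over a hyper-K\"ahler manifold}, J. Algebraic Geom. \textbf{5} (1996), 633--669.

\bibitem[Ver96b]{Ver96b} M. Verbitsky, \emph{Cohomology of compact hyper-K\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996), 601--611.

\bibitem[Ver08]{Ver08} M. Verbitsky, \emph{Coherent sheaves on general K3 surfaces and tori}, Pure Appl. Math. Q. \textbf{4} (2008), 651--714.

\end{thebibliography}

\end{document}
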